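\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cov}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spanop}{\operatorname{span}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of uniqueness in weak $L^p$]
{A short proof of weak $L^p$ uniqueness for Fourier supports in fractal subsets of finite-type manifolds}
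\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10; Secondary 28A78}
\keywords{Fourier support, Hausdorff dimension, finite-type manifolds, sharp cutoffs}

\begin{document}

\begin{abstract}
Let $\M\subset\R^d$ be a finite-type submanifold with a common rank profile and volume exponent $P_\M$.
Cao and Pham recently showed that a compact set $E\subset\M$ of Hausdorff dimension $\alpha>0$ cannot carry the Fourier transform of a nonzero weak-$L^p$ function when $1\le p<1+P_\M/\alpha$.
We give a short, elementary proof.
In place of a smooth multiscale partition of unity, we use the indicator function of a disjoint union of parallelepipeds, and we estimate its Fourier transform by Plancherel's theorem and H\"older's inequality.
One further lemma recovers both of their endpoint theorems.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

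Let $d\ge2$ and let $E\subset\R^d$ be compact.
For which $p$ must every $f\in L^p(\R^d)$ with $\supp\widehat f\subset E$ vanish?

If $\dimH E=\alpha\in(0,d)$, this happens for $p<2d/\alpha$, by work of Salem, Beurling, Edgar--Rosenblatt and Kahane; see \cite{Dob26} for the history.
Agranovsky and Narayanan \cite{AN04} reached the endpoint for $C^1$ submanifolds, and Senthil Raani \cite{Raani} reached it under a packing condition.
Dobronravov \cite{Dob24} showed that it can fail in general.

Much more can be true when $E$ lies on a manifold of high codimension.
On the moment curve, Guo, Iosevich, Zhang and Zorin-Kranich \cite{GIZZK} proved uniqueness for $p<1+d(d+1)/2$, and Duan, Pham and Ryou \cite{DPR} treated subsets satisfying a covering bound.
For manifolds of higher dimension, see Bi and Sun \cite{BiSun} and Deodhar \cite{Deo}.
Cao and Pham \cite{CP} obtained a threshold in terms of the Hausdorff dimension of $E$ and the following invariant of the manifold.
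The purpose of this note is to simplify the proof of their theorem.

\begin{definition}[{\cite{CP}}]
Let $1\le m<d$ and $k\ge2$, and let $\M\subset\R^d$ be an $m$-dimensional $C^k$ submanifold.
For a local parametrization $F$ and a point $x=F(u)$, put $r_0(x)=0$ and
\[
 r_j(x)=\dim\spanop\{\partial^\nu F(u):1\le|\nu|\le j\},\qquad 1\le j\le k.
\]
These numbers do not depend on $F$.
If they do not depend on $x$ either, and $r_{k-1}<r_k=d$, then $\M$ has \emph{type $k$ with common rank profile} $(r_1,\ldots,r_k)$.
Its \emph{volume exponent} is then
\[
 P_\M=\sum_{j=1}^k j(r_j-r_{j-1}).
\]
\end{definition}

Fix such a manifold $\M$.
For $0<\alpha\le m$, write $p_{\M,\alpha}=1+P_\M/\alpha$.
Since $P_\M\ge d>m$, we have $p_{\M,\alpha}>2$.
The main theorem is as follows.

\begin{theorem}[{\cite[Theorem~1.2]{CP}}]\label{thm:main}
Let $E\subset\M$ be compact, with $\dimH E=\alpha\in(0,m]$, and let $1\le p<p_{\M,\alpha}$.
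If $f\in L^{p,\infty}(\R^d)$ represents a tempered distribution with $\supp\widehat f\subset E$, then $f=0$.
\end{theorem}

This range is optimal for some manifolds, including the moment curve in dimension $d\ge3$; see \cite{DPR} and \cite[Section~6.1]{CP}.
Our method also gives the two endpoint results of Cao and Pham.

\begin{theorem}[{\cite[Theorem~1.5]{CP}}]\label{thm:strong}
Let $0<\alpha\le m$, let $E\subset\M$ be compact with $\HH^\alpha(E)<\infty$, and let $1\le p\le p_{\M,\alpha}$.
Then every $f\in L^p(\R^d)$ with $\supp\widehat f\subset E$ vanishes.
\end{theorem}

Below, $\cov(E,\delta)$ is the size of a smallest cover of $E$ by open balls of radius $\delta$.

\begin{theorem}[{\cite[Theorem~1.6]{CP}}]\label{thm:covering}
Let $0<\alpha\le m$, let $E\subset\M$ be compact, and put $\Lambda=\liminf_{\delta\downarrow0}\delta^\alpha\cov(E,\delta)$.
Assume that either
\begin{enumerate}
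\item[(i)] $\Lambda<\infty$ and $1\le p<p_{\M,\alpha}$, or
\item[(ii)] $\Lambda=0$ and $p=p_{\M,\alpha}$.
\end{enumerate}
If $f\in L^{p,\infty}(\R^d)$ represents a tempered distribution with $\supp\widehat f\subset E$, then $f=0$.
\end{theorem}

\subsection*{Proof outline}

As in \cite{GIZZK,CP}, we seek a kernel $K$ with $\widehat K=1$ near $E$ and with small $L^{q'}$ norm, for a suitable $q>p$.
Then $f=f*K$ is small.
The obstacle is that an efficient cover of $E$ involves many scales.
Smooth bumps at these scales overlap, and yet must add up to exactly one.
Cao and Pham, whose proof is the only earlier one known to us, arrange this with the Harvey--Polking partition of unity \cite{HP}.
They bound its derivatives uniformly across scales, lift it to anisotropic bumps, obtain $L^1$ kernel bounds by integration by parts, and sum by a weighted Riesz--Thorin argument \cite[Lemmas~3.2, 3.4, 3.5 and~3.7]{CP}.

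We avoid this construction by giving up smoothness.
\begin{enumerate}
\item[(i)] Write $\M$ locally as a graph.
The piece above a cube $I$ of side $\delta$ fits in a sheared parallelepiped of volume $C\delta^{P_\M}$ that lies \emph{exactly above} $I$.
Disjoint cubes therefore give disjoint parallelepipeds, whatever their sizes, and the indicator functions add up to one near $E$.
\item[(ii)] The kernel of such an indicator is a product of sinc functions.
It is not in $L^1$, but it is in $L^r$ for every $r>1$.
Since the inequality $p<p_{\M,\alpha}$ is strict, this is enough.
\item[(iii)] At each scale we use Plancherel's theorem in $L^2$, the triangle inequality in $L^r$, and H\"older's inequality in between.
The sum over scales is a geometric series.
\end{enumerate}

The new ingredient is the use of sharp cutoffs in (i) and (ii).
The single-scale estimate in (iii) is that of \cite{GIZZK}, with $L^r$ in place of $L^1$.
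The side lengths in (i), the Taylor argument behind them, and the use of dyadic cubes in parameter space are taken from \cite{CP}.
Sorting a cover by scale is a standard device; it underlies the Netrusov--Hausdorff capacities used in \cite{Dob26}.
No result of these papers is assumed below.

\subsection*{Organization}
Section~\ref{sec:prelim} collects some standard facts.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Section~\ref{sec:endpoints}, which is not needed for the main theorem, treats the endpoints.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We abbreviate $P=P_\M$.
We write $|S|$ for Lebesgue measure, $q'=q/(q-1)$, and
$\norm f_{p,\infty}^p=\sup_{\lambda>0}\lambda^p|\{|f|>\lambda\}|$.
Constants implicit in $\lesssim$ may depend on $d$, on the exponents and on the graph patch, but never on a cover or a scale.
The inverse Fourier transform is $\check g(x)=\int e^{2\pi ix\cdot\xi}g(\xi)\,d\xi$, and for a bounded measurable set $S\subset\R^d$ we put
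\[
 K_S(x)=\int_S e^{2\pi ix\cdot\xi}\,d\xi .
\]
Dyadic cubes are half-open, and $\ell(I)$ is the side length of $I$.
A \emph{parallelepiped} is a set $R=\xi_0+A[0,1)^d$ with $A$ an invertible matrix.

\subsection{Hausdorff measure and covers}

Let $E$ be compact and $s,\delta>0$.
A set of diameter $\rho$ lies in an open ball of any diameter greater than $2\rho$.
So, by compactness and the definition of Hausdorff measure, $E$ has a finite cover by open balls whose diameters $\delta_j$ satisfy
\begin{equation}\label{eq:balls}
 \delta_j\le\delta,\qquad \sum_j\delta_j^s\le2^s\HH^s(E)+\delta .
\end{equation}

\subsection{Weak $L^p$ estimates and sharp cutoffs}

The first lemma is a known inequality of Nikolski\u\i{} type.
We include the usual Plancherel--P\'olya argument, which also covers $p=1$.

\begin{lemma}\label{lem:weak}
Let $1\le p<q<\infty$.
If $f\in L^{p,\infty}(\R^d)$ represents a tempered distribution and $\supp\widehat f$ is compact, then $f\in L^q(\R^d)$.
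\end{lemma}

\begin{proof}
For bounded $g\in L^{p,\infty}$,
\begin{equation}\label{eq:layer}
 \norm g_q^q=q\int_0^{\norm g_\infty}\lambda^{q-1}|\{|g|>\lambda\}|\,d\lambda
 \le\frac q{q-p}\norm g_{p,\infty}^p\norm g_\infty^{q-p},
\end{equation}
so it suffices to show that $f$ is bounded.
Since $\widehat f$ has compact support, $f$ is a smooth function of polynomial growth.
Fix $\phi$ with $\widehat\phi\in C_c^\infty$ and $|\phi|\le\phi(0)=1$.
The functions $g_\eps(x)=\phi(\eps x)f(x)$, $0<\eps<1$, are bounded and have Fourier support in a fixed ball.
Hence $g_\eps=g_\eps*\psi$ for a fixed Schwartz function $\psi$, and
\[
 \norm{g_\eps}_\infty^q\le\norm\psi_{q'}^q\norm{g_\eps}_q^q
 \le C\norm f_{p,\infty}^p\norm{g_\eps}_\infty^{q-p}.
\]
Thus $\norm{g_\eps}_\infty^p\le C\norm f_{p,\infty}^p$ uniformly in $\eps$.
Let $\eps\to0$.
\end{proof}

For a parallelepiped $R=\xi_0+A[0,1)^d$, direct integration gives
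\[
 |K_R(x)|=|R|\prod_{i=1}^d\Bigl|\frac{\sin\pi y_i}{\pi y_i}\Bigr|,\qquad y=A^Tx .
\]
Changing variables, we get the classical formula
\begin{equation}\label{eq:sinc}
 \norm{K_R}_r=c_{d,r}|R|^{1-1/r},\qquad c_{d,r}<\infty\quad\text{for }1<r<\infty .
\end{equation}

\begin{lemma}\label{lem:reproduce}
Let $S$ be a finite disjoint union of parallelepipeds, and let $1<q<\infty$.
If $f\in L^q(\R^d)$ and $\supp\widehat f\subset\operatorname{int}S$, then $f=f*K_S$ almost everywhere.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(\operatorname{int}S)$ equal to one near $\supp\widehat f$.
Then $f=f*\check\eta$, and $\check\eta=\check\eta*K_S$ because $\eta=\eta\one_S$.
Therefore
\[
 f=f*(\check\eta*K_S)=(f*\check\eta)*K_S=f*K_S .
\]
Fubini's theorem applies since $f\in L^q$, $\check\eta\in L^1$ and, by \eqref{eq:sinc}, $K_S\in L^{q'}$.
\end{proof}

\subsection{Reduction to one patch}\label{sec:patch}

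Let $f\in L^q$ have Fourier support in a compact set $E\subset\M$.
Choose finitely many $\eta_j\in C_c^\infty(\R^d)$ with sum one near $E$, each supported in an open set in which $\M$ is a rotated graph.
Then $f=\sum_jf*\check\eta_j$, and $f*\check\eta_j\in L^q$ has Fourier support in $E\cap\supp\eta_j$.
Upper bounds for dimension, Hausdorff measure and covering numbers pass to subsets, so we can treat each term separately.
After a rotation we may thus assume that
\begin{equation}\label{eq:patch}
 E=F(E_0),\qquad F(u)=(u,\Phi(u))\in\R^m\times\R^{d-m},
\end{equation}
where $E_0\subset\R^m$ is nonempty and compact, and $F$ parametrizes $\M$ near $E_0$.
Multiplying $\Phi$ by a bump function equal to one near $E_0$, we also assume that $\Phi\in C_c^k(\R^m;\R^{d-m})$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Disjoint parallelepipeds}

All the geometry is in the following lemma.

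\begin{lemma}\label{lem:cover}
Let $E$ be as in \eqref{eq:patch}, and let it be covered by finitely many open balls of diameters $\delta_j\le1$.
Then there is a finite family $\RR$ of disjoint parallelepipeds whose union contains $E$ in its interior, and such that
\begin{equation}\label{eq:cost}
 \sum_{R\in\RR}|R|^\beta\lesssim_\beta\sum_j\delta_j^{P\beta}\qquad\text{for every }\beta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Cover the projection of the $j$th ball to $\R^m$ by at most $2^m$ dyadic cubes with side length in $[\delta_j,2\delta_j)$.
Among all these cubes keep the maximal ones, and discard those whose closures miss $E_0$.
This leaves a finite family $\mathcal I$ of disjoint cubes of side at most one, whose union contains an open set $G\supset E_0$.

Fix $I\in\mathcal I$, write $\delta=\ell(I)$, and pick $u_0\in\overline I\cap E_0$.
Put
\[
 L(u)=\Phi(u_0)+D\Phi(u_0)(u-u_0),\qquad
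 W_j=\spanop\{\partial^\nu\Phi(u_0):2\le|\nu|\le j\}.
\]
The first derivatives of $F$ project to a basis of $\R^m$, and $\partial^\nu F=(0,\partial^\nu\Phi)$ for $|\nu|\ge2$.
Hence $\dim W_j=r_j-m$, and $\{0\}=W_1\subset\cdots\subset W_k=\R^{d-m}$.
Take an orthonormal basis $e_1,\ldots,e_{d-m}$ whose first $r_j-m$ vectors span $W_j$ for each $j$, and let $w_i$ be the least $j$ with $e_i\in W_j$.
Then
\[
 2\le w_i\le k,\qquad e_i\perp W_{w_i-1},\qquad m+\sum_iw_i=P .
\]
The function $\langle\Phi-L,e_i\rangle$ therefore vanishes at $u_0$ together with its derivatives of order less than $w_i$.
By Taylor's theorem,
\begin{equation}\label{eq:taylor}
 |\langle\Phi(u)-L(u),e_i\rangle|\le C\delta^{w_i}\qquad(u\in I),
\end{equation}
where $C$ depends only on $m$, $k$ and $\norm\Phi_{C^k}$.
Define
\[
 R_I=\bigl\{(u,v)\in I\times\R^{d-m}:\
 \delta^{-w_i}\langle v-L(u),e_i\rangle\in[-C-1,C+1)\text{ for all }i\bigr\}.
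\]
This is a parallelepiped of volume $(2C+2)^{d-m}\delta^P$, so the family $\RR=\{R_I:I\in\mathcal I\}$ satisfies \eqref{eq:cost}.
Its members are disjoint because the cubes are.
Finally, \eqref{eq:taylor} shows that $(u,v)\in R_I$ whenever $u\in I$ and $|v-\Phi(u)|<\ell(I)^k$.
So the union of $\RR$ contains
\[
 \bigl\{(u,v):u\in G,\ |v-\Phi(u)|<\min_{I\in\mathcal I}\ell(I)^k\bigr\},
\]
which is an open neighborhood of $E$.
\end{proof}

\subsection{Cutoff estimates across scales}

\begin{lemma}\label{lem:kernel}
Let $2<q<\infty$ and $0<\beta<1/(q-1)$.
Let $S$ be the union of a finite family $\RR$ of disjoint parallelepipeds with $\sigma:=\sum_{R\in\RR}|R|^\beta\le1$.
Then $\norm{K_S}_{q'}\lesssim\sigma^{1/2}$.
\end{lemma}

\begin{proof}
Fix $t$ with $q<t<1+1/\beta$.
Put $\theta=2/t$ and define $r$ by
\[
 \frac1{q'}=\frac\theta2+\frac{1-\theta}r,
 \qquad\text{that is,}\qquad
 1-\frac1r=\frac{1/q-1/t}{1-2/t}.
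\]
Since $2<q<t$, we have $1<r<2$.

For $n\ge0$, let $S_n$ be the union of those $R\in\RR$ with $2^{-n-1}<|R|\le2^{-n}$, and let $N_n\le2^{(n+1)\beta}\sigma$ be their number.
Plancherel's theorem gives $\norm{K_{S_n}}_2^2=|S_n|\le N_n2^{-n}$.
The triangle inequality and \eqref{eq:sinc} give $\norm{K_{S_n}}_r\lesssim N_n$.
By H\"older's inequality,
\[
 \norm{K_{S_n}}_{q'}\le\norm{K_{S_n}}_2^\theta\norm{K_{S_n}}_r^{1-\theta}
 \lesssim\bigl(N_n^{t-1}2^{-n}\bigr)^{1/t}
 \lesssim\sigma^{1-1/t}\,2^{-n(1-\beta(t-1))/t}.
\]
Since $\beta(t-1)<1$, we may sum over $n$ to get $\norm{K_S}_{q'}\lesssim\sigma^{1-1/t}\le\sigma^{1/2}$.
\end{proof}

\subsection{Proof of the Hausdorff dimension theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $q$ and then $\beta$ so that
\[
 \max\{p,2\}<q<1+\frac P\alpha,\qquad \frac\alpha P<\beta<\frac1{q-1}.
\]
Then $\HH^{P\beta}(E)=0$, and $f\in L^q$ by Lemma~\ref{lem:weak}.
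By Section~\ref{sec:patch} we may assume \eqref{eq:patch}.
By \eqref{eq:balls} and Lemma~\ref{lem:cover}, $E$ lies in the interior of a finite disjoint union $S$ of parallelepipeds for which $\sigma=\sum|R|^\beta$ is as small as we like.
Lemmas~\ref{lem:reproduce} and~\ref{lem:kernel} give
\[
 \norm f_\infty\le\norm f_q\norm{K_S}_{q'}\lesssim\norm f_q\,\sigma^{1/2}.
\]
Hence $f=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:strong} and~\ref{thm:covering}}\label{sec:endpoints}

The same cutoffs work at the endpoint, once Lemma~\ref{lem:kernel} is replaced by an estimate without loss.

\subsection{The critical cutoff estimate}

The next lemma is related to the almost orthogonality inequality for rectangles with almost disjoint dilates \cite[Lemma~6.1]{TVV}, but here the dilates may overlap freely.
The proof combines two classical devices: de la Vall\'ee Poussin's trapezoid and Marcinkiewicz's splitting at each height.

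\begin{lemma}\label{lem:critical}
Let $1<r<2$, and let $S$ be the union of a finite family $\RR$ of disjoint parallelepipeds.
Then
\[
 \norm{K_S}_r^r\lesssim_{d,r}\sum_{R\in\RR}|R|^{r-1}.
\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<r-1$, put $t=d/\gamma$, and let $\lambda>0$.
For $R\in\RR$ with $|R|>\lambda$, set
\[
 a_R=|\tau R|^{-1}\,\one_{\tau R}*\one_{(1-\tau)R},\qquad \tau=\lambda/|R|,
\]
where the dilations are about the origin.
Since $R$ is convex, $0\le a_R\le\one_R$.
Also $\int a_R=(1-\tau)^d|R|\ge|R|-d\lambda$.
By H\"older's inequality and \eqref{eq:sinc},
\[
 \norm{\check a_R}_1\le|\tau R|^{-1}\norm{K_{\tau R}}_t\norm{K_{(1-\tau)R}}_{t'}
 \lesssim|\tau R|^{-1/t}|R|^{1/t}=(|R|/\lambda)^\gamma .
\]
Write $\one_S=a+b$ with $a=\sum_{|R|>\lambda}a_R$.
By disjointness $0\le b\le1$, so
\[
 \norm{\check b}_2^2\le\int b\le d\sum_{R\in\RR}\min\{|R|,\lambda\}.
\]
Chebyshev's inequality now gives
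\[
 |\{|K_S|>2\lambda\}|\le\frac{\norm{\check a}_1}{\lambda}+\frac{\norm{\check b}_2^2}{\lambda^2}
 \lesssim\sum_{|R|>\lambda}\frac{|R|^\gamma}{\lambda^{1+\gamma}}+\sum_{|R|\le\lambda}\frac{|R|}{\lambda^2}.
\]
Multiply by $\lambda^{r-1}$ and integrate over $\lambda>0$.
The left side becomes a constant multiple of $\norm{K_S}_r^r$.
On the right, each $R$ contributes
\[
 |R|^\gamma\int_0^{|R|}\lambda^{r-2-\gamma}\,d\lambda+|R|\int_{|R|}^\infty\lambda^{r-3}\,d\lambda
 =\frac{|R|^{r-1}}{r-1-\gamma}+\frac{|R|^{r-1}}{2-r}.\qedhere
\]
\end{proof}

In particular, the union $S$ produced by Lemma~\ref{lem:cover} from balls of diameters $\delta_j$ satisfies
\begin{equation}\label{eq:critical}
 \norm{K_S}_{q'}^{q'}\lesssim\sum_j\delta_j^{P/(q-1)}\quad(2<q<\infty),
 \qquad
 \norm{K_S}_\infty\le|S|\lesssim\sum_j\delta_j^P .
\end{equation}

\subsection{Proofs of the finite-measure and covering theorems}

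\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Put $q=p_{\M,\alpha}$, so that $P/(q-1)=\alpha$.
We have $f\in L^q$, by hypothesis or by Lemma~\ref{lem:weak}, and we may assume \eqref{eq:patch}.
For $0<\delta\le1$, use \eqref{eq:balls} to cover $E$ by balls with $\delta_j\le\delta$ and $\sum_j\delta_j^\alpha\le H:=2^\alpha\HH^\alpha(E)+1$.
We finish with the density argument of \cite[Lemma~2.3(ii)]{CP}.
For $g\in L^1\cap L^q$, Lemma~\ref{lem:reproduce} gives $f=(f-g)*K_S+g*K_S$, so by \eqref{eq:critical}
\[
 \norm f_\infty\lesssim H^{1/q'}\norm{f-g}_q+H\delta^{P-\alpha}\norm g_1 .
\]
Let $\delta\to0$, and then let $g\to f$ in $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
\textit{Part (i).}
The assumption $\Lambda<\infty$ implies $\HH^\alpha(E)<\infty$, and $f\in L^{p_{\M,\alpha}}$ by Lemma~\ref{lem:weak}.
So Theorem~\ref{thm:strong} applies.

\smallskip\noindent\textit{Part (ii).}
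For $1<p<\infty$, convolution with an integrable function preserves $L^{p,\infty}$ \cite[Theorem~1.2.13]{Grafakos}.
The reduction to \eqref{eq:patch} is therefore still available.
Normalize so that $\norm f_{p,\infty}\le1$, and fix $2<q_0<p<q_1<\infty$.
For $\delta\le1/2$, cover $E$ by $N=\cov(E,\delta)$ balls of radius $\delta$, and let $S$ be given by Lemma~\ref{lem:cover}.
Set
\[
 \lambda=(\delta^P/N)^{1/p},\qquad f_0=f\one_{\{|f|>\lambda\}},\qquad f_1=f-f_0 .
\]
Integrating distribution functions as in \eqref{eq:layer}, and using \eqref{eq:critical}, we get
\[
 \norm{f_i}_{q_i}\lesssim\lambda^{1-p/q_i},\qquad
 \norm{K_S}_{q_i'}\lesssim N^{1-1/q_i}\delta^{P/q_i}=N\lambda^{p/q_i}\qquad(i=0,1).
\]
Lemmas~\ref{lem:weak} and~\ref{lem:reproduce} give $f=f_0*K_S+f_1*K_S$.
Since $P=\alpha(p-1)$, H\"older's inequality yields
\[
 \norm f_\infty\lesssim N\lambda=\bigl(\delta^\alpha\cov(E,\delta)\bigr)^{1-1/p}.
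\]
As $\Lambda=0$, it follows that $f=0$.
\end{proof}

\begin{remark}
The ranks were used only in Lemma~\ref{lem:cover}, at one point of $E$ at a time, so they need not be constant.
Let $\M$ be any $m$-dimensional $C^k$ submanifold with $k\ge2$, and put $P(x)=\sum_{j=0}^{k-1}(d-r_j(x))$.
This equals $P_\M$ in the setting above.
If $W_k$ is redefined to be $\R^{d-m}$, the same construction gives $m+\sum_iw_i=P(F(u_0))$.
Since the cubes have side at most one, \eqref{eq:cost} and all three theorems hold with $\min_{x\in E}P(x)$ in place of $P_\M$.
\end{remark}

\section*{Use of AI tools}
The arguments and the text of this note were produced by Claude, an AI system made by Anthropic.

\end{document}
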